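# Classical and quantum wormholes in a Λ-decaying cosmology with anisotropy and general matter

Claude

*Autonomous unpublished manuscript*

## Abstract

We study wormholes in minisuperspace models with perfect fluids, a decaying cosmological term, anisotropy and any finite number of scalar fields, without assuming that the Wheeler–DeWitt equation separates. Under an energy condition and growth bounds on the potential, it is shown that solutions with the Hawking–Page damping exist if and only if the leading term of the total density at large scale factor is negative for some value of the fields. They form an infinite-dimensional space whenever there is a variable besides the scale factor. Their limiting damping rate is found exactly, and they are regular at zero volume for a range of factor orderings. In the flat Λ-decaying model, quantum wormholes then occur with no tuning of the matter and dark energy densities.

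## 1 Introduction

A Euclidean wormhole joins two large regions of space through a throat. Such geometries have been proposed as a mechanism for topology change, with consequences for black hole evaporation [1] and for the cosmological constant [2]. As solutions of the classical field equations, however, they need special sources, such as an axion [3].

Hawking and Page [4] therefore proposed to represent wormholes by solutions of the Wheeler–DeWitt equation that are (i) exponentially damped for large three-geometries and (ii) regular when the three-geometry collapses. They expected such solutions for all reasonable matter. They found them for massless scalar fields and gave an asymptotic form for a massive field.

Carlini, Coule and Solomons [6] related the two conditions to the strong energy condition for a perfect fluid $P=(\gamma-1)\rho$. Darabi [5] considered a flat universe with such a fluid and a term $-\Lambda_0/a^2$ in the density. He found classical wormholes for $\Lambda_0>0$ and $\gamma>2/3$, and exhibited quantum wormholes for radiation at special values of the densities. Other exact results rely on separation of variables [7, 8, 9]. For non-separable scalar field models there are expansions and approximations [4, 6, 10]. For the Bianchi IX model there are closed forms for special orderings and sources [11], and semiclassical series for a class of orderings [12].

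This leaves the question, posed in [5], of whether wormholes occur for fairly general matter. To our knowledge no general existence theorem is available. We prove one here, together with its converse, for any finite number of degrees of freedom with a flat kinetic term. In its simplest form it says that, *for sources obeying the strong energy condition and the bounds stated below, quantum wormholes exist exactly when the total density, curvature included, is negative somewhere.*

The proof combines a weighted energy estimate with duality. This strategy is familiar from Carleman estimates [13] and control theory [14], and the use of negative energy to force growth is also classical [15]. The estimate for the Wheeler–DeWitt operator and its consequences are the contribution of this paper.

## 2 Classical wormholes

We use $8\pi G=1$ and consider metrics

$$ds^2=dt^2+a^2(t)\sum_{i=1}^3e^{2\beta_i(t)}(\vartheta^i)^2,\qquad \sum_i\beta_i=0,$$

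where the $\vartheta^i$ are invariant one-forms on a flat torus or a three-sphere. Let $y\in\mathbb R^d$, $d\ge0$, collect the variables retained besides $a$. These may be anisotropies, homogeneous scalar fields, or amplitudes of standing waves. After normalizing $y$ and absorbing an overall constant in $a^3$, the Euclidean action is

$$I=\frac12\int dt\,a^3\left[-\frac{\dot a^2}{a^2}+|\dot y|^2+\frac{\rho(a,y)}3\right].\tag{1}$$

The density $\rho$ includes the fluids, the cosmological term, potential and gradient energies, and the spatial curvature. The pressure is defined by $a\,\partial_a\rho=-3(\rho+P)$. Put $x=\ln a$ and $U=a^6\rho/3$. Then

$$U_x=a^6(\rho-P),\qquad U_x-(6-m)U=-a^6\left[P+\left(1-\frac m3\right)\rho\right].\tag{2}$$

With a prime denoting $a^3d/dt$, the constraint and the field equations are

$$x'^2=|y'|^2-U,\qquad x''=-\tfrac12U_x,\qquad y''=\tfrac12\nabla U.$$

A classical wormhole is a solution in which $a$ has a positive minimum and tends to infinity on both sides. At the throat $U\ge0$, while $U<0$ wherever the expansion rate exceeds $|\dot y|$. A wormhole whose ends are dominated by expansion thus needs both signs of the density.

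Consider the flat model with a general decay law,

$$\rho=\frac{\rho_0}{a^{3\gamma}}-\frac{\Lambda_0}{a^m},\qquad \rho_0>0,\quad \gamma<2,\quad 0\le m<6.\tag{3}$$

The case $m=2$, $d=0$ is that of [5]. Here

$$U=\alpha a^s-wa^p,\qquad \alpha=\rho_0/3,\quad w=\Lambda_0/3,\quad s=6-3\gamma,\quad p=6-m.$$

If shear is allowed, $\Sigma=|y'|$ is constant and $x'^2=\Sigma^2-U$. The right side must have a simple zero beyond which it stays positive. This requires $w>0$ and $s<p$, in which case $U$ rises from zero to a single maximum and then falls to $-\infty$. The ends have $\dot a^2\simeq wa^{2-m}$ and lie at infinite distance. Hence the model (3) has a classical wormhole if and only if

$$\Lambda_0>0,\qquad 3\gamma>m,\qquad \Sigma^2<\alpha\left(1-\frac sp\right)\left(\frac{s\alpha}{pw}\right)^{s/(p-s)}.\tag{4}$$

## 3 Quantum wormholes

The Wheeler–DeWitt equation for the action (1) is

$$\left(a^2\partial_a^2+q\,a\,\partial_a-\Delta+U\right)\Psi=0,\tag{5}$$

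where $\Delta$ is the Laplacian in $y$ and $q$ fixes the factor ordering. With $\nu=(1-q)/2$ and $\Psi=a^\nu u$ it becomes

$$Lu\equiv u_{xx}-\Delta u+(U-\nu^2)u=0.$$

We split $y=(\phi,\chi)$, where either group may be absent, and write

$$U=U_0(x,\phi)+e^{6x}V(\chi).$$

The fields $\chi$ are scalars with a vacuum of zero energy, and all other sources belong to $U_0$. The letters $C,c,N$ denote positive constants that may change from line to line. For $x\ge0$ we assume the following.

**(H1)** $U$ is real and smooth. It and each of its derivatives obey a bound $Ce^{N(x+|y|)}$.

**(H2)** For some $p>0$ and $\delta>0$,

$$U_0\ge-Ce^{px},\qquad \partial_xU_0-pU_0\le Ce^{(p-\delta)x}.$$

**(H3)** If $\chi$ is present, then $p<6$, $V(0)=0$, and $V\ge c\min(|\chi|,1)^{N_0}$ for some $N_0>0$. Moreover $\chi\cdot\nabla V\ge\theta V$ near $\chi=0$, for some $\theta>2(6-p)/p$.

By (2), the last inequality in (H2) is the strong energy condition for $p=4$ and the null energy condition for $p=6$, up to lower-order terms. The bound on $\theta$ is the same condition, in strict form, for the averaged index $\gamma=2\theta/(\theta+2)$ of an oscillating field [16]. It holds at a nondegenerate minimum whenever $p>3$.

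By (H2), $e^{-px}U_0+(C/\delta)e^{-\delta x}$ is nonincreasing in $x$ and bounded below. We may therefore define

$$w=-\inf_\phi\ \lim_{x\to\infty}e^{-px}U_0(x,\phi),\qquad \kappa_*=\frac2p\sqrt{\max(w,0)}.\tag{6}$$

This agrees with the earlier $w$ for the model (3) when $s<p$. Monotonicity and continuity give two facts for $\lambda>0$ and all large $x$:

- If $\lambda^2>w$, then $U_0\ge-\lambda^2e^{px}$ for all $\phi$.
- If $\lambda^2<w$, then $U_0\le-\lambda_1^2e^{px}$ on a fixed ball $\Omega$ of $\phi$-space, for some $\lambda_1>\lambda$.

We treat large $a$ first. The plan is to show that a configuration of negative weighted energy cannot be brought to rest by an arbitrarily weak source. The weakest such source then supplies a damped solution.

**A weighted energy estimate.** Fix $\lambda>0$. If $\chi$ is absent, put $b=0$, $\psi=0$ and $\mu=p$ in what follows. Otherwise choose $b$ with $(6-p)/\theta<b<p/2$, and let

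$$\psi(\chi)=\tfrac12b|\chi|^2\zeta(|\chi|/\ell).$$

Here $\zeta\ge0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. There is a constant $C_1$, independent of $\ell$, such that $|\nabla^2\psi|\le C_1$ and $|\nabla\psi|\le C_1\min(|\chi|,2\ell)$. Let $\mu(\chi)\ge p$ be smooth, equal to $p$ for $|\chi|\le\ell/2$ and to a constant $\mu_0$ for $|\chi|\ge\ell$. We first take $\ell$ small and then $\mu_0$ large. We also decrease $\delta$ so that $N_0\delta\le6-p$.

Fix $0<\epsilon<\min(\delta,p/2)$ and define

$$T=x+\psi,\qquad n=|\nabla\psi|^2,\qquad X=\partial_x-\nabla\psi\cdot\nabla,\qquad r=(1+|y|^2)^{3/4},$$

$$h(T)=\lambda e^{pT/2}+e^{(p/2-\epsilon)T},\qquad \Phi=\int_0^Th+Tr,\qquad \Theta=h+r,\qquad Y=e^{(p/2-\epsilon)T}+r.$$

We have $|\nabla r|\le\frac32r^{1/3}$, $|\Delta r|\le C$ and $Y\le\Theta$. Since $Y\ge r^{2/3}e^{(p/2-\epsilon)T/3}$,

$$T^2r^{2/3}=o(Y)\quad\text{as }x\to\infty,\text{ uniformly in }y.\tag{7}$$

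Let $v=e^\Phi z$ be real, smooth and compactly supported. Using $\Phi_x=\Theta$ and $\nabla\Phi=\Theta\nabla\psi+T\nabla r$, we find

$$g\equiv e^{-\Phi}Lv=z_{xx}-\Delta z+Kz+2\Theta Xz-2T\nabla r\cdot\nabla z+Rz,\tag{8}$$

where

$$K=U+(1-n)\Theta^2,\qquad R=\Phi_{xx}-\Delta\Phi-2T\Theta\nabla\psi\cdot\nabla r-T^2|\nabla r|^2-\nu^2.$$

For $x\ge1$ the remainder obeys $|R|\le C\Theta Tr^{1/3}$. With $\tilde\mu=\mu-\Delta\psi$, introduce the energy

$$E(x)=\int\left[z_x^2+|\nabla z|^2+Kz^2-2z_x\nabla\psi\cdot\nabla z+\tilde\mu\,zz_x\right]dy.$$

Integration by parts in $y$ gives

$$\begin{aligned}\frac{dE}{dx}=\int\Big[&(2Xz+\tilde\mu z)(z_{xx}-\Delta z+Kz)+(XK-\mu K)z^2\\&+2\nabla^2\psi(\nabla z,\nabla z)-\mu|\nabla z|^2+\mu z_x^2-z\nabla\tilde\mu\cdot\nabla z\Big]dy.\end{aligned}\tag{9}$$

We estimate the derivative terms first. We have $z_x^2\le2(Xz)^2+2n|\nabla z|^2$. For $|\chi|\le\ell$ we use $\nabla^2\psi\le b<p/2$ and the smallness of $n$, and for $|\chi|\ge\ell$ we use the size of $\mu_0$. In both regions,

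$$2\nabla^2\psi(\nabla z,\nabla z)-\mu|\nabla z|^2+\mu z_x^2\le2\mu(Xz)^2-c_1|\nabla z|^2\tag{10}$$

with some $c_1>0$.

Next we treat the three parts of $K$. By (H2),

$$(X-\mu)U_0\le Ce^{(p-\delta)x}+C(\mu-p)e^{px}.$$

By (H3),

$$(X-\mu)(e^{6x}V)=e^{6x}(6V-\nabla\psi\cdot\nabla V-\mu V)\le-c\,e^{6x}V.$$

For $|\chi|\le\ell$ this follows from $6-b\theta-p<0$. For $|\chi|\ge\ell$ it holds for large $\mu_0$, because $V$ has a positive lower bound there and $\nabla\psi\cdot\nabla V$ is bounded.

For the third part we use

$$X\Theta=(1-n)\,\partial_Th-\nabla\psi\cdot\nabla r,\qquad X(1-n)\le2C_1n,\qquad 0<2\partial_Th=ph-2\epsilon e^{(p/2-\epsilon)T},$$

and $\Theta^2\le h^2+2\Theta r$. For small $\ell$ these give

$$\begin{aligned}(X-\mu)\big[(1-n)\Theta^2\big]&\le(1-n)\Theta\left(-2\epsilon e^{(p/2-\epsilon)T}-pr+3\sqrt n\,r\right)+2C_1n(h^2+2\Theta r)\\&\le-c\,\Theta Y+2C_1nh^2.\end{aligned}$$

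Put $\varrho=\min(|\chi|,1)$. The positive terms $(\mu-p)e^{px}$ and $nh^2$ are at most $C\varrho^2e^{px}$. If $\varrho^2\le e^{-\delta x}$, they are $O(e^{(p-\delta)x})$. Otherwise $e^{6x}V\ge c\,e^{px}e^{(6-p)x/2}$, which dominates them. Finally, $\Theta Y\ge\lambda e^{(p-\epsilon)x}$ dominates $e^{(p-\delta)x}$. Thus, for large $x$,

$$XK-\mu K\le-c\,\Theta Y.\tag{11}$$

Now substitute (8) in the first term of (9). This produces $-4\Theta(Xz)^2$ and cross terms. The cross terms and the last term of (9) are bounded by

$$\begin{aligned}|(2Xz+\tilde\mu z)g|&\le(Xz)^2+Cz^2+2g^2,\\|4T(Xz)\nabla r\cdot\nabla z|&\le\Theta(Xz)^2+9T^2r^{2/3}\Theta^{-1}|\nabla z|^2,\\|2(R+\tilde\mu\Theta)zXz|+|\tilde\mu R|z^2&\le\Theta(Xz)^2+C\Theta T^2r^{2/3}z^2,\\|z(2T\tilde\mu\nabla r-\nabla\tilde\mu)\cdot\nabla z|&\le\tfrac12c_1|\nabla z|^2+CT^2r^{2/3}z^2.\end{aligned}$$

By (7), (10) and (11), the total coefficients of $(Xz)^2$, $|\nabla z|^2$ and $z^2$ are all negative for large $x$. Hence $dE/dx\le2\int g^2dy$. Since $E$ vanishes beyond the support of $v$, there is an $x_*\ge1$, independent of $v$, such that for every $x_0\ge x_*$

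$$-E(x_0)\le2\int_Qe^{-2\Phi}(Lv)^2\,dx\,dy,\qquad Q=(x_0,\infty)\times\mathbb R^d.\tag{12}$$

**Damped solutions.** Suppose that $0<\lambda^2<w$. Let $Z$ be any finite-dimensional space of real smooth functions $\xi$ with compact support in $\Omega\times\{|\chi|<1\}$. For $d=0$ take $Z=\mathbb R$. At $x=x_0$ consider the data

$$z=z_0\equiv\xi(\phi,e^{bx_0}\chi),\qquad z_x=0.$$

Integrating the inequality in (H3) along rays gives $V\le C|\chi|^\theta$ near zero. So, on the support of $z_0$ and as $x_0\to\infty$,

$$e^{6x_0}V\le Ce^{(6-b\theta)x_0}=o(e^{px_0}),\qquad \Theta^2=(\lambda^2+o(1))e^{px_0}.$$

Also $\int|\nabla z_0|^2\le C_Ze^{2bx_0}\int z_0^2$, with $2b<p$. It follows that

$$E(x_0)\le\left(\lambda^2-\lambda_1^2+o(1)\right)e^{px_0}\int z_0^2\,dy.$$

We fix $x_0\ge x_*$ so large that this is negative for every nonzero $\xi\in Z$.

Let $v_\xi=e^\Phi z_0\,\eta(x)$, where $\eta$ is a compactly supported cutoff equal to $1$ near $x_0$. Subtracting an element of $C_c^\infty(Q)$ from $v_\xi$ does not change $E(x_0)$. Therefore (12) says that, for $\xi\ne0$, the function $Lv_\xi$ lies at a positive distance from $L\,C_c^\infty(Q)$ in the Hilbert space $L^2(Q,e^{-2\Phi}dx\,dy)$.

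Let $f_\xi$ be the component of $Lv_\xi$ orthogonal to this subspace, and put $u_\xi=e^{-2\Phi}f_\xi$. The map $\xi\mapsto u_\xi$ is linear and injective. Since $L$ is formally symmetric, orthogonality means that

$$Lu_\xi=0\ \text{ in }Q\text{ as a distribution},\qquad \int_Qe^{2\Phi}u_\xi^2\,dx\,dy<\infty.\tag{13}$$

To obtain smoothness, let $\mathcal D$ be the set of functions $u$ such that $e^{\kappa a^{p/2}+B|y|}u\in L^2(Q)$ for all $\kappa<2\lambda/p$ and all $B\ge0$. By (13), $u_\xi\in\mathcal D$. By (H1), multiplication by $U$ or any of its derivatives preserves $\mathcal D$.

We claim that if $u$ and $f=u_{xx}-\Delta u$ lie in $\mathcal D$, then so do $u_x$ and $\nabla u$. Let $S_0(\tau)=\sin(\tau\sqrt{-\Delta})/\sqrt{-\Delta}$. The free energy estimate with weight $e^{2B(|y|-\tau)}$ shows that $S_0$, $\partial_\tau S_0$ and $\nabla S_0$ have norm at most $Ce^{(B+1)\tau}$ on $L^2(e^{2B|y|}dy)$. Hence

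$$\tilde u(x)=\int_x^\infty S_0(x_1-x)f(x_1)\,dx_1$$

and its first derivatives lie in $\mathcal D$. The difference $u-\tilde u$ is a free wave in $L^2(Q)$. For almost every wave vector, its Fourier transform in $y$ solves a free oscillator equation and is square integrable in $x$, so it vanishes. This proves the claim.

Applying the claim to successive derivatives of $u_\xi$ shows that they all lie in $\mathcal D$. By Sobolev's inequality, $u_\xi$ is smooth up to $x=x_0$ and obeys the corresponding pointwise bounds. It extends uniquely to all $x$, because $L$ is a wave operator with smooth coefficients. For $d\ge1$ the dimension of $Z$ is arbitrary.

**The limiting rate.** Now let $\lambda>0$ and $\lambda^2>w$, and put $A=U+2\lambda^2e^{px}+1$. By (H2) and (H3), for large $x$,

$$A\ge\lambda^2e^{px}+1,\qquad A_x\le CA.\tag{14}$$

Let $v$ solve $Lv=0$ with smooth compactly supported Cauchy data. Its support lies in $|y|\le x+C$ for large $x$. For $E_1=\int(v_x^2+|\nabla v|^2+Av^2)\,dy$, (14) gives

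$$\frac{dE_1}{dx}=\int\left[A_xv^2+2(2\lambda^2e^{px}+1+\nu^2)vv_x\right]dy\le\left(C+2\lambda e^{px/2}\right)E_1.$$

Thus $\sqrt{E_1}\le Ca^N\exp(2\lambda a^{p/2}/p)$.

For any $C^2$ solution $u$, the quantity $J=\int(uv_x-u_xv)\,dy$ is independent of $x$. If $\eta(x)$ rises from $0$ to $1$ over a unit interval, then

$$J=\iint u\,(2\eta_xv_x+\eta_{xx}v)\,dx\,dy.$$

Suppose $|u|\le Ce^{-\kappa a^{p/2}}$ with $\kappa>2\lambda/p$. Moving the interval to infinity gives $J=0$ for every $v$. So $u$ has zero Cauchy data and vanishes. The same argument works with $\lambda=0$ whenever (14) holds. Since the factor $a^\nu$ does not affect these rates, we have proved the following.

> **Theorem 1.** Assume (H1)–(H3), and let $q$ be arbitrary.
>
> (a) Let $0<\kappa<\kappa_*$. Then (5) has nonzero smooth solutions which, with all their derivatives, are $O\big(\exp(-\kappa a^{p/2}-B|y|)\big)$ at large $a$ for every $B$. For $d\ge1$ they form an infinite-dimensional space.
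>
> (b) Let $\kappa>\kappa_*$. Then the only $C^2$ solution with $|\Psi|\le C\exp(-\kappa a^{p/2})$ at large $a$ is zero.
>
> (c) For any smooth $U$ with $U\ge0$ and $U_x\le C(U+1)$ at large $a$, no nonzero $C^2$ solution decays, uniformly in $y$, faster than every power of $a$.

**Regularity at small $a$.** We now assume the following on each half-line $x\le x_0$, for some $\sigma>0$.

**(H4)** $U=U_1+U_2$, where $U_1$ is smooth, $U_1\ge0$, $\partial_xU_1\ge0$ and $|U_2|\le Ca^\sigma$.

By (2), the part $U_1$ is any source with $\rho\ge0$ and $P\le\rho$. For pointwise statements we also use a second condition.

**(H5)** $U$ and each of its $y$-derivatives obey a bound $Ca^\sigma(1+ae^{|y|})^N$.

This allows a positive power of $a$ times any polynomial in $y$.

Let $q\le1$, so that $\nu\ge0$, and let $\Psi$ be a solution from Theorem 1(a), which we may take to be real. Choose $x_0$ in the range where its bounds hold, and put $\tau=x_0-x$. Then

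$$\Psi_{\tau\tau}+2\nu\Psi_\tau-\Delta\Psi+U\Psi=0.$$

Let $\|\cdot\|_B$ be the $L^2$ norm with weight $\omega=\exp[2B\max(|y|-\tau,0)]$, and define

$$\mathcal E_B=\int\omega\left(\Psi_\tau^2+|\nabla\Psi|^2+U_1\Psi^2\right)dy.$$

Since $\omega_\tau\le-|\nabla\omega|$ and $\partial_\tau U_1\le0$,

$$\frac{d\mathcal E_B}{d\tau}\le-4\nu\|\Psi_\tau\|_B^2+Ce^{-\sigma\tau}\|\Psi\|_B\|\Psi_\tau\|_B,\qquad \|\Psi\|_B\le C+\int_0^\tau\sqrt{\mathcal E_B}.\tag{15}$$

To justify the integration by parts, multiply $\omega$ by a nonincreasing cutoff in $|y|+\tau$. This preserves $\omega_\tau\le-|\nabla\omega|$, and the cutoff can be removed at the end. Gronwall's inequality gives, for every $B$,

$$\mathcal E_B\le C,\qquad \|\Psi\|_B\le C(1+\tau).\tag{16}$$

Suppose first that $\nu>0$, and take $B=0$. By (15) and (16), $\int_0^\infty\|\Psi_\tau\|_0^2\,d\tau<\infty$. We also have

$$\frac d{d\tau}\int\left(\Psi\Psi_\tau+\nu\Psi^2\right)dy=2\|\Psi_\tau\|_0^2-\mathcal E_0-\int U_2\Psi^2dy.$$

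Integrating this identity shows that $\|\Psi\|_0$ is bounded and that $\mathcal E_0$ is integrable in $\tau$. By (15), $\mathcal E_0+Ce^{-\sigma\tau/2}$ is nonincreasing, so $\mathcal E_0\to0$. For $d\ge1$, the Gagliardo–Nirenberg inequality then makes $\Psi$ tend to zero in a Lebesgue norm with exponent slightly above $2$. Hence it tends to zero in $L^2$ on every bounded set.

Suppose next that (H5) holds and $\nu\ge0$, and put $f=-U\Psi$. If all $y$-derivatives of $\Psi$ up to order $j$ have norms $O(1+\tau)$ for every $B$, then those of $f$ have norms $O((1+\tau)e^{-\sigma\tau})$ for every $B$. The energy estimate for the free equation with source $f$ then bounds the derivatives of $\Psi$ of order $j+1$, and those of $\Psi_\tau$ of order $j$. By induction from (16), every Schwartz seminorm of $f(\tau,\cdot)$ is $O(e^{-\sigma\tau/2})$.

Multiply $\Psi$ by a cutoff that vanishes near $\tau=0$ and equals $1$ for $\tau\ge1$. The modified source, still called $f$, obeys the same bounds, and for $\tau\ge1$

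$$\Psi(\tau)=\int_0^\tau S_\nu(\tau-\tau_1)f(\tau_1)\,d\tau_1.\tag{17}$$

Here $S_\nu$ has the Fourier multiplier $M$ determined by

$$M_{\tau\tau}+2\nu M_\tau+|k|^2M=0,\qquad M(0)=0,\quad M_\tau(0)=1.$$

We show that, for a Schwartz function $\xi$, the quantities

$$\sup_{\tau,y}|S_\nu(\tau)\xi|\qquad\text{and}\qquad\int_0^\infty|\partial_\tau S_\nu(\tau)\xi(y)|\,d\tau\tag{18}$$

are bounded by a seminorm of $\xi$, the second locally uniformly in $y$.

For $\nu>0$, both bounds follow from $\int_0^\infty|M_\tau|\,d\tau\le2/\nu$. Indeed, if $|k|\le\nu$, then $0\le M\le1/(2\nu)$ and $M$ has at most one turning point. If $|k|>\nu$, then $|M_\tau|\le(1+\nu\tau)e^{-\nu\tau}$.

For $\nu=0$ and $d\ge1$, the first bound follows from $|M|\le1/|k|$ when $d\ge2$, and from d'Alembert's formula when $d=1$. For the second, polar coordinates in $k$ give

$$\partial_\tau S_0(\tau)\xi(y)=\int_0^\infty\cos(\tau|k|)\,G(|k|)\,d|k|,$$

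with $G$ smooth and rapidly decreasing. Two integrations by parts bound this by $C(1+\tau)^{-2}$.

Inserting the bounds on (18) into (17), we arrive at the second result.

> **Theorem 2.** Assume (H1)–(H4), and let $\Psi$ be any solution from Theorem 1(a).
>
> (a) If $q<1$ and $d\ge1$, then $\Psi$ is *regular in the mean*. That is, it stays bounded in $H^1(\mathbb R^d)$ as $a\to0$, and tends to zero in $L^2$ on every bounded region of $y$-space.
>
> (b) If (H5) also holds, and either $q<1$, or $q=1$ and $d\ge1$, then $\Psi$ is *pointwise regular*. That is, it is bounded on the whole minisuperspace, and for each $y$ it has finite total variation on $0<a\le1$. In particular, it has a finite limit as $a\to0$.

Part (b) excludes the undamped oscillations $e^{ik\ln a}$ that signal a singularity. It extends to non-separable potentials the regularity of wave packets noted in [6].

Under the hypotheses of Theorem 2, **Hawking–Page wormholes damped like $\exp(-\kappa a^{p/2})$, for some $\kappa>0$, exist if and only if $w>0$.** Suppose in particular that $p=4$, that $\chi$ is absent, and that $\rho+3P\ge0$ for $a\ge1$. Then $a^2\rho$ is nonincreasing, so $w>0$ exactly when $\rho<0$ at some point with $a\ge1$. This is the statement made in the Introduction.

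**The Λ-decaying model.** Consider (3) with $3\gamma\ne m$. If $\Lambda_0>0$ and $3\gamma>m$, all the hypotheses hold, with $U_1=0$. In every other case Theorem 1(c) applies. So, for $q<1$, pointwise regular wormholes exist if and only if the first two conditions in (4) hold, whatever the magnitudes of $\rho_0$ and $\Lambda_0$. The limiting rate is

$$\kappa_*=\frac2{6-m}\sqrt{\frac{\Lambda_0}3}.$$

When shear is retained, the same is true for all $q\le1$, and there are infinitely many independent wormholes. The special values found in [5] for $q=0$ and $\gamma=4/3$ arise from keeping only the even or only the odd solution, which regularity does not require.

The densities are quantized in the isotropic truncation with $q\ge1$, by a standard Sturm–Liouville argument. The form $\int e^{sx}u^2dx$ is compact relative to

$$\int\left[u_x^2+(we^{px}+\nu^2)u^2\right]dx.$$

This is because $s<p$, and because functions of finite norm are $O(|x|^{1/2})$ as $x\to-\infty$. Solutions of finite norm therefore exist precisely for a discrete sequence $\alpha_j\to\infty$. At large $a$, finite norm selects the damped solution. At small $a$ it selects $u\sim a^{|\nu|}$, the only branch for which $\Psi$ is bounded.

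**Non-separable sources.** The theorems apply directly to the following models. Except in the last, the wormholes are pointwise regular for all $q\le1$.

1. *Field-dependent densities.* Let $\rho_0\ge0$ and $\Lambda_0$ in (3) be functions of scalar fields, bounded with all their derivatives, and let $3\gamma>m$. Wormholes exist if and only if $\Lambda_0(\phi)>0$ somewhere.

2. *Standing waves.* Finitely many modes of a massless field on the isotropic torus add $a^4\sum_jk_j^2\phi_j^2$ to $U$. Gravitational waves do the same at quadratic order. For $\Lambda_0>0$, $m\le2$ and $3\gamma>m$, the wormholes persist with the same $\kappa_*$, for any number of modes.

3. *Self-interacting fields.* Add $a^6V$ to the potential of (3), with $0<m<3$ and $3\gamma>m$. Here $V$ is a polynomial in any number of fields that tends to $+\infty$ at infinity. If $\min V<0$, we take $p=6$ and obtain wormholes with $\kappa_*=\frac13\sqrt{-\min V}$. If $\min V=0$ is attained at a single nondegenerate point, wormholes exist if and only if $\Lambda_0>0$. If $\min V>0$, there are none.

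4. *Bianchi IX with a fluid.* Here $U=a^4\mathcal V(\beta_\pm)+\alpha a^{6-3\gamma}$, where the Mixmaster potential $\mathcal V$ is a sum of exponentials with minimum $-1$. For $\alpha\ge0$ and $2/3<\gamma<2$, (H1)–(H4) hold with $p=4$, $w=1$ and $U_1=a^4(\mathcal V+1)$. For every $q<1$ there are infinitely many independent wormholes, regular in the mean. The rate $\kappa_*=1/2$ agrees with the value $e^{-a^2/2}$ of the Moncrief–Ryan state [11] at isotropy.

## Conclusion

We have given a necessary and sufficient condition for Hawking–Page wormholes in a broad class of minisuperspace models, with any finite number of degrees of freedom and no separability assumption. Under the stated energy conditions, their existence is decided by the sign of the number $w$ in (6), which also fixes the limiting damping rate. For the flat Λ-decaying cosmology, this replaces isolated radiation solutions by wormholes for every fluid with $m/3<\gamma<2$ and all $\rho_0,\Lambda_0>0$. These wormholes survive the inclusion of shear, field-dependent couplings and self-interacting scalars.

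Some questions remain open. Regularity has been proved only for $q\le1$, and for the Bianchi IX model only in the mean and for $q<1$. We have not treated the borderline rate $\kappa=\kappa_*$, the completeness of the wormhole states, or the limit of infinitely many modes.
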